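# Three-dimensional spin-orbit coupled Fermi gases: gapless topological Fulde-Ferrell superfluids as ground states among all periodic pairing patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional Fermi gas with two-dimensional spin-orbit coupling and both in-plane and out-of-plane Zeeman fields at zero temperature. Its topological Fulde-Ferrell phases were predicted by assuming a single plane-wave order parameter. We remove this assumption in weak-coupling (Eilenberger) mean-field theory. We prove that a self-consistent plane wave is the unique ground state among all periodic order parameters, even when it has Bogoliubov Fermi surfaces, provided that these are not nested and that a weighted average of the Doppler shift is small. For strongly anisotropic spin-orbit coupling, this covers all four topological phases, gapped or gapless, with two or four Weyl nodes, and gives their boundaries in closed form. For Rashba coupling, it covers both gapped topological phases and the gapless phase with four nodes. We also show that a purely in-plane field produces nodal lines rather than Weyl nodes.

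## I. INTRODUCTION

Ultracold atoms allow pairing to be studied in clean samples with adjustable interactions and spin populations. Synthetic spin-orbit coupling [1,2] adds control over the spin texture of the Fermi surface. It brings two kinds of unconventional superfluidity into one system: topological pairing, and the finite-momentum pairing of Fulde and Ferrell (FF) [3].

In three dimensions, an out-of-plane Zeeman field creates Weyl nodes in the quasiparticle spectrum [4]. An in-plane field gives the pairs a momentum and tilts the Weyl cones [5,6], until zero-energy Bogoliubov Fermi surfaces appear [7,8]. Liu, Hu and Pu [6] computed the resulting phase diagram. It contains topological superfluids with four or two Weyl nodes (topo-FF₄ and topo-FF₂), each with a "gapped" form, whose only zeros are the nodes, and a gapless form with Bogoliubov Fermi surfaces.

References [5–7] minimize the energy over plane waves $\Delta e^{iqz}$ only. This restriction can fail. Stripes of the Larkin-Ovchinnikov type [9] replace the plane wave in parts of the phase diagram of Rashba superconductors [10,11]. In two dimensions, a soliton lattice can enter through a first-order transition, before any linear instability [12]. The gapless phases are the most exposed, since a modulation can gain energy by opening a gap on their Fermi surfaces.

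In this work, we prove that the gapless topological phases survive when the restriction is lifted. Our main result is the global energy bound of Sec. III A. Table I shows the phase diagram that follows when one spin-orbit component, $\lambda_z$, is small.

| Chemical potential | Weyl nodes | Ground state |
|---|---|---|
| $\mu<-h_{\rm out}$ | 0 | gapped FF |
| $-h_{\rm out}<\mu<h_{\rm out}$ | 2 | topo-FF₂ for $h_{\rm in}<\Delta_0/(1-P)$, gapless topo-FF₂ above |
| $\mu>h_{\rm out}$ | 4 | topo-FF₄ for $h_{\rm in}<\Delta_0/(1+P)$, gapless topo-FF₄ above |

*Table I. Weak-coupling ground states among all periodic order parameters. Here $\Delta_0$ is the pairing amplitude at $h_{\rm in}=0$, and $P$ is the spin polarization of the ideal gas, Eq. (27). Each entry holds for all sufficiently small $\lambda_z>0$ at any fixed ratio $h_{\rm in}/\Delta_0>0$ other than $1/(1\pm P)$.*

The closest earlier stability analyses are numerical. Agterberg and Kaur [10] expanded the energy to second order in two side modes, and Mukasa and Masaki [12] solved for modulations along one direction. Translation invariance of BCS minimizers has been proved in models without Zeeman fields [13]. Our results go beyond these works and Refs. [5–7] in four ways: (1) the competing states have arbitrary amplitude and period, may vary in all three directions, and may contain vortices; (2) the proof applies to gapless states at exactly zero temperature; (3) the gapless transitions are located in closed form; (4) the phase found in Ref. [6] for a purely in-plane field is shown to have nodal lines instead of Weyl nodes.

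We note that the proof concerns the weak-coupling limit of mean-field theory, which is taken before any other limit. It does not cover the intermediate coupling $1/(k_Fa_s)=-0.5$ of Ref. [6].

Section II sets up the spectrum and the energy functional. Section III proves the bound and derives the phase diagrams, and Sec. IV concludes.

## II. THEORETICAL FRAMEWORK

We use the model of Ref. [6] with $\hbar=2m=1$. The atoms have an $s$-wave contact attraction and the single-particle Hamiltonian

$$
k^2-\mu+\mathbf g\cdot\boldsymbol\sigma+h_{\rm out}\sigma_y+h_{\rm in}\sigma_z,\qquad \mathbf g=(\lambda_xk_x,0,\lambda_zk_z), \tag{1}
$$

with $\lambda_x,\lambda_z>0$. Rashba coupling corresponds to $\lambda_x=\lambda_z$.

### A. Weyl nodes and nodal lines

For the order parameter $\Delta e^{iqz}$, the Bogoliubov matrix is

$$
H=(\xi+\mathbf g\cdot\boldsymbol\sigma)\tau_z+\Delta\tau_x+\tilde{\mathbf h}\cdot\boldsymbol\sigma+qk_z, \tag{2}
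$$

where $\xi=k^2+q^2/4-\mu$ and $\tilde{\mathbf h}=(0,h_{\rm out},h_{\rm in}+\lambda_zq/2)$. An eigenvalue $E+qk_z$ is degenerate exactly when the product of the two diagonal blocks of $H-qk_z-E$ equals $\Delta^2$. Multiplying out gives

$$
\mathbf g\times\tilde{\mathbf h}=0,\qquad \xi\mathbf g+E\tilde{\mathbf h}=0,\qquad E^2-\xi^2+\tilde h^2-g^2=\Delta^2. \tag{3}
$$

For $h_{\rm out}\ne0$, this forces $\mathbf g=0$ and $\xi^2=\tilde h^2-\Delta^2$. These points on the $k_y$ axis are the known Weyl nodes of charge $\pm1$ [5].

For $h_{\rm out}=0$, Eq. (3) is solved on the curves

$$
k_x=0,\qquad \left(1-\lambda_z^2k_z^2/\tilde h^2\right)\left(\tilde h^2-\xi^2\right)=\Delta^2. \tag{4}
$$

The points identified as Weyl nodes at $h_{\rm out}=0$ in Ref. [6] are the crossings of these curves with the $k_y$ axis. They are therefore not isolated. Moreover, $H$ is then real, so the Chern number of every gapped closed surface vanishes. This agrees with the finding, at $q=0$, that the out-of-plane field sets the chirality of the nodes [8]. From now on we take $h_{\rm out}>0$.

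### B. Weak-coupling energy of an arbitrary order parameter

At $h_{\rm in}=0$ the bands are $\varepsilon=k^2-\mu+r$, with $r=\pm\sqrt{g^2+h_{\rm out}^2}$. We assume that the Fermi surface is nonempty and that $\mathbf v=\nabla\varepsilon$ does not vanish on it. Weak coupling means $\Delta_0\to0$ with $h_{\rm in}/\Delta_0$ and the band parameters fixed. The Weyl nodes then lie at $k_y^2=\mu\pm h_{\rm out}$, which gives the node counts in Table I.

In this limit pairing is intraband. Its form factor, the overlap of the spinors along $\mathbf g\pm h_{\rm out}\mathbf e_y$, is $f=g/|r|\le1$. The in-plane field shifts the energy by $h_{\rm in}\lambda_zk_z/r$. We write the order parameter as $e^{iqz}\psi(\mathbf x)$, which is no restriction, and define on the Fermi surface

$$
dW\propto f^2\frac{dS}{|\mathbf v|},\qquad \mathbf u=\frac{\mathbf v}{f},\qquad D=\frac1f\left(\frac{h_{\rm in}\lambda_zk_z}{r}+\frac{v_zq}{2}\right), \tag{5}
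$$

with $\int dW=1$. Setting $Q=q/\lambda_z$ and $w=r+\lambda_z^2/2$, we have $v_z=2k_zw/r$. The Doppler shift $D$ becomes

$$
D=\beta\cos\varphi,\qquad \beta=h_{\rm in}+Qw,\qquad \cos\varphi={\rm sgn}(r)\,\lambda_zk_z/g. \tag{6}
$$

We call $\psi$ *admissible* if it is continuously differentiable and periodic up to a Bloch phase. The lattice and the Bloch phase are arbitrary. We write $\psi=\sum_{\mathbf p}\psi_{\mathbf p}e^{i\mathbf p\cdot\mathbf x}$, use $\langle\cdot\rangle$ for the cell average, and set $\|\psi\|^2=\langle|\psi|^2\rangle$.

The energy is the standard Eilenberger functional [14] for the helicity bands [10]. In Riccati form [15], with frequencies divided by $f$ and a positive prefactor omitted, it reads

$$
F[\psi]=\int dW\int_0^\infty d\omega\left[\frac{\|\psi\|^2}{\sqrt{\omega^2+\Delta_0^2}}-2\,{\rm Re}\langle\bar\psi a\rangle\right], \tag{7}
$$

$$
\partial a+2\zeta a=\psi-\bar\psi a^2,\qquad \partial\equiv\mathbf u\cdot\nabla,\qquad \zeta=\omega+iD. \tag{8}
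$$

The interaction has been eliminated in favor of $\Delta_0$. For $\omega>0$, the flow (8) maps the unit disc strictly into itself. There is thus a unique solution with $\sup|a|<1$. It is holomorphic in $\zeta$ and has the Bloch phase of $\psi$.

A constant $\psi=\Delta$ is self-consistent when it satisfies the gap equation and carries no current:

$$
\ln\frac{\Delta_0}{\Delta}=\int_{|D|>\Delta}dW\,{\rm arccosh}\frac{|D|}{\Delta},\qquad
\int dW\,\mathbf u\left[D-{\rm sgn}(D)\sqrt{(D^2-\Delta^2)_+}\right]=0. \tag{9}
$$

The $x$ and $y$ components of the current vanish by reflection symmetry. The quasiparticle energies are $fD\pm\sqrt{\varepsilon^2+f^2\Delta^2}$. Bogoliubov Fermi surfaces therefore occur where $|D|>\Delta$, and a Weyl node is overtilted (type II) when $|\beta|>\Delta$ at the node.

## III. RESULTS AND DISCUSSIONS

### A. Global stability of the Fulde-Ferrell state

Let $(\Delta,q)$ solve Eq. (9). We choose units of energy and length such that $\Delta=1$ and $\int u^2dW=1$, and define

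$$
dN=(1+u^2)\,dW,\qquad G_{\mathbf p}=(\mathbf u\cdot\mathbf p)^2+4-4D^2,\qquad
\epsilon=\int\frac{|D|\,dN}{|1-D^2|^{3/4}}. \tag{10}
$$

**Theorem.** *Suppose that, for some $K\ge2$,*

*(i) $|D|\le K$, and $\int\min\{1,(\mathbf u\cdot\mathbf e)^2\}\,dW\ge1/K$ for every unit vector $\mathbf e$;*

*(ii) $N\{|D|>1,\ |G_{\mathbf p}|\le\tau\}\le K\tau^{1/K}$ for all $\mathbf p$ and all $\tau>0$.*

*Then there are $c,\epsilon_0>0$, depending only on $K$, such that if $\epsilon\le\epsilon_0$, every admissible $\psi$ obeys*

$$
F[\psi]-F[1]\ge c\,\mathcal E,\qquad
\mathcal E\equiv\big\||\psi|-1\big\|^2+\sum_{\mathbf p}\min(1,p^2)\,|\psi_{\mathbf p}|^2. \tag{11}
$$

*In particular, the FF state is the unique minimizer, up to a constant phase.*

The equation $G_{\mathbf p}=0$ says that $\mathbf p$ connects two zero-energy quasiparticle states on a trajectory. Condition (ii) thus excludes nesting.

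The proof adapts several known ideas: the splitting into low and high Fourier modes [16], the positivity properties of the Floquet exponent [17] and their use in sum rules [18], and velocity averaging from kinetic theory [19]. Below, $C$ denotes constants that depend only on $K$. We may assume $\mathcal E>0$, and we write $\mathcal M=(1+u^2)\mathcal E$.

#### 1. Removal of the first-order terms

At fixed $\mathbf u$, define on the half-plane $\omega={\rm Re}\,\zeta>0$

$$
\Gamma=\zeta+\langle\bar\psi a\rangle,\qquad \kappa=\sqrt{\zeta^2+1},\qquad \alpha=\kappa-\zeta=\frac1{\kappa+\zeta}.
$$

For $\psi=1$ we have $a=\alpha$ and $\Gamma=\kappa$. We shall use ${\rm Re}\,\kappa>\omega$, $|\alpha|<1$, $2\zeta\alpha=1-\alpha^2$ and $2\kappa\alpha=1+\alpha^2$.

Let $\psi_<$ be the part of $\psi$ with $p\le1$, and let $\chi=\psi_</\max(1,|\psi_<|)$ be its projection onto the unit disc. Then $|\nabla\chi|\le|\nabla\psi_<|$. Both $|\psi-\chi|$ and $1-|\chi|$ are at most $2|\psi-\psi_<|+||\psi|-1|$. With $s=1-|\chi|^2$ and $t=\psi\bar\chi-1$, it follows that

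$$
\|\psi-\chi\|^2+\|s\|^2+\|t\|^2+\|\nabla\chi\|^2\le C\mathcal E. \tag{12}
$$

The phase of $\psi$ is never used, so vortices need no special treatment.

Set $A=\|\psi\|^2-1$, $B=\mathbf u\cdot\langle{\rm Im}\,\bar\chi\nabla\chi\rangle$, and

$$
X(\zeta)=\Gamma-\kappa-\frac{A-i\alpha B}{2\kappa}.
$$

At large $\omega$, $a=\psi/2\zeta+O(\omega^{-2})$, so $X=O(\omega^{-2})$. We insert $X$ into Eq. (7) and integrate the explicit terms using $d\alpha/d\zeta=-\alpha/\kappa$. The coefficients of $A$ and of $\langle{\rm Im}\,\bar\chi\nabla\chi\rangle$ vanish by the two equations (9). Hence

$$
F[\psi]-F[1]=\int dW\,I(D),\qquad I(D)=-2\int_0^\infty{\rm Re}\,X(\omega+iD)\,d\omega. \tag{13}
$$

#### 2. Energy cost without Doppler shift

For real $\zeta=\omega$, introduce the vectors $\mathbf V=(\psi,\omega)$ and $\mathbf n=(2a,1-|a|^2)/(1+|a|^2)$ in $\mathbb C\times\mathbb R$. Here $|\mathbf n|=1$, and Eq. (8) gives

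$$
\tfrac12\partial\mathbf n=\mathbf V-(\mathbf V\cdot\mathbf n)\mathbf n,\qquad
\mathbf V\cdot\mathbf n=\omega+{\rm Re}\,\bar\psi a+\tfrac12\partial\ln(1+|a|^2).
$$

The second relation shows that ${\rm Re}\,\Gamma=\langle\mathbf V\cdot\mathbf n\rangle$. Therefore

$$
-2\kappa\,{\rm Re}\,X(\omega)=\|\mathbf V-\kappa\mathbf n\|^2\ge0. \tag{14}
$$

For $\omega\le1$, we have $|\mathbf V-\kappa\mathbf n|\ge||\mathbf V|-\kappa|\ge||\psi|-1|/3$. We also have $|\mathbf V-\kappa\mathbf n|\ge|\partial\mathbf n|/2$. Minimizing over each Fourier mode of the complex component of $\mathbf n$ then gives

$$
2\|\mathbf V-\kappa\mathbf n\|^2\ge\|\mathbf V-\kappa\mathbf n\|^2+\tfrac14\|\partial\mathbf n\|^2
\ge\sum_{\mathbf p}\frac{(\mathbf u\cdot\mathbf p)^2|\psi_{\mathbf p}|^2}{4\kappa^2+(\mathbf u\cdot\mathbf p)^2}.
$$

Consequently, with a numerical constant $c_0>0$,

$$
I(0)\ge c_0\mathcal E_{\mathbf u},\qquad
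\mathcal E_{\mathbf u}\equiv\big\||\psi|-1\big\|^2+\sum_{\mathbf p}\min\{1,(\mathbf u\cdot\mathbf p)^2\}|\psi_{\mathbf p}|^2. \tag{15}
$$

Note that $\mathcal E_{\mathbf u}\le\mathcal M$, and that $\int\mathcal E_{\mathbf u}\,dW\ge\mathcal E/K$ by (i).

#### 3. A second-order bound at arbitrary amplitude

Let $b$ be any Lipschitz function with $|b|\le1$ and the Bloch phase of $\bar\psi$. Define

$$
R=-\partial b+2\zeta b-\bar\psi+\psi b^2,\qquad y=\frac a{1+ab}.
$$

Direct differentiation with Eq. (8) gives two exact identities,

$$
\bar\psi a+\partial\ln(1+ab)=\psi b-Ry,\qquad
\partial y=\psi-2(\zeta+\psi b)y+Ry^2. \tag{16}
$$

The first implies $\Gamma=\zeta+\langle\psi b-Ry\rangle$.

We choose $b=\alpha\bar\chi$. With $\ell=1-|\alpha|$, we then have $|y|\le1/\ell$ and $1/|\kappa|\le2/\ell$, and

$$
R=-\alpha\,\partial\bar\chi-(\bar\psi-\bar\chi)+\alpha^2\bar\chi t.
$$

By the second identity, the periodic function $Y=\bar\chi y-1/(2\kappa)$ satisfies

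$$
(\partial+2\kappa)Y=y\,\partial\bar\chi+t(1-2\alpha\bar\chi y)+R\bar\chi y^2. \tag{17}
$$

By Eq. (12), the right side has norm at most $C\mathcal M^{1/2}/\ell^2$.

Next we substitute into $\Gamma$ the relations

$$
Ry=R\chi\Big(Y+\frac1{2\kappa}\Big)+sRy,\qquad
\langle R\chi\rangle=i\alpha B-\langle\bar t+s\rangle+\alpha^2\langle(1-s)t\rangle,
$$

together with $A=\|\psi-\chi\|^2+\langle t+\bar t+s\rangle$. All first-order terms cancel, leaving

$$
X=\frac{\alpha^2\langle st\rangle-\|\psi-\chi\|^2}{2\kappa}-\langle sRy\rangle-\langle R\chi Y\rangle. \tag{18}
$$

The first two terms are bounded by $C\mathcal M/\ell$.

For the last term, note that $R\chi$ is a combination of five functions: $\bar t+s$, $|\chi|^2t$ and the three components of $\chi\nabla\bar\chi$. None of them depends on $\mathbf u$ or $\zeta$. By Eq. (12), there are weights $\pi_{\mathbf p}\ge0$, also independent of $\mathbf u$ and $\zeta$, with $\sum\pi_{\mathbf p}\le1$ and $|(R\chi)_{-\mathbf p}|^2\le C\mathcal M\pi_{\mathbf p}$. Solving Eq. (17) in Fourier space and applying the Cauchy-Schwarz inequality gives

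$$
|X|\le\frac{C\mathcal M}{\ell^2\omega}\,(\omega^2+\Xi)^{1/2},\qquad
\Xi=\sum_{\mathbf p}\frac{\pi_{\mathbf p}\,\omega^2}{|2\kappa+i\mathbf u\cdot\mathbf p|^2}\le\frac14. \tag{19}
$$

In particular, $|X|\le C\mathcal M$ on the line $\omega=1$, where $\ell\ge1/2$.

#### 4. Gapped trajectories and the gap edge

Equation (19) is too weak as $\omega\to0$ with $|D|$ below or near 1. There we use two positivity properties.

First, averaging $\partial\ln(1-|a|^2)$ gives ${\rm Re}\langle\bar\psi a\rangle=2\omega\langle|a|^2/(1-|a|^2)\rangle$. Thus ${\rm Re}\,\Gamma>0$.

Second, let $b$ solve $R=0$ at $\zeta_0$. This is Eq. (8) with $\mathbf u\to-\mathbf u$ and $\psi\to\bar\psi$, so a solution with $|b|<1$ exists. At other $\zeta$ we have $R=2(\zeta-\zeta_0)b$. Equation (16) then yields $\Gamma'(\zeta_0)=\langle(1-ab)/(1+ab)\rangle$. Thus ${\rm Re}\,\Gamma'>0$.

For small $\eta>0$, let $X_\eta$ be $X$ with $\Gamma(\zeta)$ replaced by $\Gamma(\zeta+\eta)$. Define

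$$
Z(\zeta)=\frac{\zeta\kappa X_\eta(\zeta)}{\zeta^2-1}-\frac{X_\eta(1)}{\sqrt2\,(\zeta-1)}.
$$

The pole at $\zeta=1$ cancels, and $\Gamma-\zeta$ is bounded. So $Z$ is bounded and holomorphic in the half-plane, and continuous up to its boundary. For small $\eta$, Eq. (19) bounds $X_\eta(1)$ and $Z(1\pm i)$ by $C\mathcal M$.

On the boundary $\zeta=iE$, we use

$$
\kappa X_\eta=\kappa\left[\Gamma(\eta+iE)+iB/2\right]-\kappa^2-(A-BE)/2,
$$

whose last two terms are real.

- For $|E|>1$, $\kappa=i\,{\rm sgn}(E)\sqrt{E^2-1}$. Then ${\rm Re}\,\Gamma>0$ gives $E\,{\rm Im}(\kappa X_\eta)\ge0$.
- For $|E|<1$, $\kappa$ is real. The function $\rho(E)\equiv{\rm Im}\,X_\eta(iE)={\rm Im}\,\Gamma(\eta+iE)+B/2$ increases with $E$, because ${\rm Re}\,\Gamma'>0$.

With $S(E)=E\sqrt{(1-E^2)_+}/(1+E^2)$, the two cases combine into

$$
{\rm Re}\,Z(iE)\ge S(E)[\rho(E)-\rho(0)]+S(E)\rho(0)-C\mathcal M. \tag{20}
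$$

The first term on the right is nonnegative. We integrate Eq. (20) against the Poisson kernels of the points $1\pm i$. The left side gives ${\rm Re}\,Z(1\pm i)\le C\mathcal M$. The odd function $S$ gives two nonzero numbers of opposite sign. It follows that

$$
|\rho(0)|\le C\mathcal M,\qquad \int_{-1}^1S(E)[\rho(E)-\rho(0)]\,dE\le C\mathcal M. \tag{21}
$$

*Gapped trajectories, $|D|<1$.* Monotonicity and Eq. (21) give $|\rho(E)|\le C\mathcal M$ for $|E|\le1/2$. For $1/2\le|E|\le|D|$, we have $|S|\ge\sqrt{1-D^2}/4$. Cauchy's theorem on the half-strip $\omega\ge\eta$ gives $I(D)-I(0)=-2\lim_{\eta\to0}\int_0^D\rho\,dE$. Therefore

$$
I(D)\ge c_0\mathcal E_{\mathbf u}-C\mathcal M\frac{|D|}{\sqrt{1-D^2}}. \tag{22}
$$

*Gapless trajectories, $1<|D|\le K$.* By Eqs. (20) and (21), $Z+C\mathcal M$ has nonnegative real part on the boundary, and hence throughout the half-plane. Its Herglotz representation and its value at $1+i$ give $|Z|\le C\mathcal M/\omega$ for $|\zeta|\le K+1$. Put $\nu=\sqrt{D^2-1}$, so that $|\kappa|\ge\nu$. Letting $\eta\to0$, we obtain

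$$
|X(\omega+iD)|\le\frac{C\mathcal M}{\omega\nu},\qquad 0<\omega\le1. \tag{23}
$$

#### 5. Averaging over the Bogoliubov Fermi surfaces

For $|D|>1$, we move the part $\omega\ge1$ of the integral (13) to the real axis. The connecting segment lies on $\omega=1$ and costs at most $C\mathcal M$. The real axis contributes a nonnegative amount by Eq. (14). Since $\mathcal E_{\mathbf u}\le\mathcal M$,

$$
I(D)\ge c_0\mathcal E_{\mathbf u}-C\mathcal M-2\int_0^1|X(\omega+iD)|\,d\omega. \tag{24}
$$

Inserting Eq. (23) alone would give a divergent logarithm. This reflects the Peierls instability of a single trajectory. The Fermi-surface average removes it, as we now show.

The imaginary part of $\kappa$ has the sign of $D$, and $({\rm Im}\,\kappa)^2=({\rm Re}\,\kappa)^2-\omega^2+\nu^2\ge\nu^2$. Hence $1/|\alpha|\ge1+\nu$, and $\ell\ge\nu/C$. The geometric mean of Eqs. (19) and (23), with weights $1/8$ and $7/8$, is

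$$
|X|\le C\mathcal M\,\omega^{-1}\nu^{-9/8}(\omega^2+\Xi)^{1/16}. \tag{25}
$$

Suppose that $|2\kappa+i\mathbf u\cdot\mathbf p|\le\sqrt\omega$. Multiplying by $|2\kappa-i\mathbf u\cdot\mathbf p|\le C$ gives $|G_{\mathbf p}+4\omega^2+8i\omega D|\le C\sqrt\omega$, so $|G_{\mathbf p}|\le C\sqrt\omega$. In the opposite case, the corresponding term of $\Xi$ is at most $\pi_{\mathbf p}\omega$. The weights $\pi_{\mathbf p}$ are the same on all trajectories, so condition (ii) gives

$$
\int_{|D|>1}(\omega^2+\Xi)\,dN\le C\omega^{1/(2K)}.
$$

Also, $\int_{|D|>1}\nu^{-3/2}dN\le\epsilon$. We apply Hölder's inequality to Eq. (25) with exponents $4/3$ and $4$, followed by Jensen's inequality:

$$
\int_{|D|>1}dW\int_0^1|X|\,d\omega\le C\epsilon^{3/4}\mathcal E\int_0^1\omega^{-1+1/(32K)}d\omega\le C\epsilon^{3/4}\mathcal E.
$$

The remaining error terms in Eqs. (22) and (24) integrate to at most $C\epsilon\mathcal E$. Equation (13) now gives

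$$
F[\psi]-F[1]\ge\left(c_0/K-C\epsilon-C\epsilon^{3/4}\right)\mathcal E,
$$

which proves the theorem. ∎

### B. Zero temperature phase diagram

We now construct solutions of Eq. (9) and verify the hypotheses. Since $u_z\propto w\cos\varphi$, the current equation reads

$$
Q=Q_0+\frac{\int dW\,w\cos\varphi\;{\rm sgn}(D)\sqrt{(D^2-\Delta^2)_+}}{\int dW\,w^2\cos^2\varphi},\qquad
Q_0=-h_{\rm in}\frac{\int dW\,w\cos^2\varphi}{\int dW\,w^2\cos^2\varphi}. \tag{26}
$$

Together with the gap equation, this is a continuous fixed-point problem for $(\Delta,Q)$.

#### 1. Weak in-plane field

For any $\lambda_x$ and $\lambda_z$, and small $h_{\rm in}/\Delta_0$, the pair $(\Delta_0,Q_0)$ is an exact solution with $|D|=O(h_{\rm in})$. Condition (ii) is empty. Condition (i) holds because the normal of a closed surface takes every direction. Finally, $\epsilon=O(h_{\rm in}/\Delta_0)$.

The gapped FF, topo-FF₂ and topo-FF₄ states are therefore the ground states, in their respective ranges of $\mu$, over a finite interval of in-plane fields. This includes Rashba coupling.

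#### 2. Anisotropic spin-orbit coupling

We fix $\lambda_x$, $h_{\rm out}$, $\mu\ne\pm h_{\rm out}$ and $h_{\rm in}/\Delta_0$, and let $\lambda_z\to0$. The Fermi surface converges smoothly to a compact analytic surface.

Using $f^2\cos^2\varphi=\lambda_z^2k_z^2/r^2$ and $v_z=2k_zw/r$, the divergence theorem converts $Q_0$ into integrals over the Fermi seas of both bands:

$$
Q_0=-2h_{\rm in}\frac{\int_{\rm sea}\partial_{k_z}(k_z/r)}{\int_{\rm sea}\partial_{k_z}v_z}\longrightarrow\frac{Ph_{\rm in}}{h_{\rm out}},\qquad
P=-\frac{\int_{\rm sea}h_{\rm out}/r}{\int_{\rm sea}1}\bigg|_{\lambda_z=0}. \tag{27}
$$

Thus $P=|\langle\sigma_y\rangle|$ in the ideal gas. The lower-band sea contains the upper-band sea, so $0<P<1$.

For $(\Delta,Q)$ near $(\Delta_0,Q_0)$, $\beta/\Delta$ is bounded. Then $|D|>\Delta/2$ requires $|k_x|\lesssim\lambda_z|k_z|$. This confines large Doppler shifts to strips of area $O(\lambda_z)$ around the circles $k_x=0$, $k_y^2+k_z^2=\mu\pm h_{\rm out}$, when these exist. On the strips, $f=O(\lambda_z)$ and $r=\mp h_{\rm out}+O(\lambda_z^2)$.

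The strips have $W$-weight $O(\lambda_z^3)$, while the denominator in Eq. (26) is of order $\lambda_z^2$. Brouwer's fixed-point theorem therefore gives a solution with

$$
\Delta\to\Delta_0,\qquad \frac q{\lambda_z}\to\frac{Ph_{\rm in}}{h_{\rm out}},\qquad
\beta\to\begin{cases}(1-P)h_{\rm in}&\text{on the outer strip},\\(1+P)h_{\rm in}&\text{on the inner strip}.\end{cases} \tag{28}
$$

We exclude the fields at which either limiting value of $\beta$ equals $\Delta_0$, and check the hypotheses.

Condition (i) holds uniformly by continuity. In addition, $dN$ is bounded by a constant times the area element, since $(1+u^2)f^2$ is bounded.

For (ii), set $(\hat p_0,\hat{\mathbf p})=(1,\mathbf p)/\sqrt{1+p^2}$, a point of the unit three-sphere. In the units of the theorem,

$$
\hat G\equiv\frac{f^2G_{\mathbf p}}{1+p^2}=(\mathbf v\cdot\hat{\mathbf p})^2+4\hat p_0^2\left[f^2-(fD)^2\right],\qquad |\hat G|\le|G_{\mathbf p}|.
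$$

This function is real analytic on the Fermi surface. At $\lambda_z=0$ we have $fD=0$, and $\hat G$ does not vanish identically on any component, for any point of the three-sphere. So at each point some directional derivative of $\hat G$, of finite order, is nonzero.

By compactness, the orders are bounded by some $n$ and the derivatives are bounded below. Both bounds persist for small $\lambda_z$. Now, a function whose $j$th derivative is bounded below on an interval has modulus at most $\tau$ only on a set of length $O(\tau^{1/j})$ [20]. The area of $\{|\hat G|\le\tau\}$ is therefore $O(\tau^{1/n})$, uniformly in $\mathbf p$ and $\lambda_z$. This is (ii).

It remains to show that $\epsilon\to0$. Off the strips, $|D|\le1/2$ and $D\to0$ almost everywhere, so that contribution vanishes. On a strip, we use as coordinates $\varphi$ and the polar angle $\vartheta$ in the $k_y$-$k_z$ plane. The area element is $O(\lambda_z)\,d\varphi\,d\vartheta$. As a function of $\varphi$, $\beta$ converges together with its derivative to a constant different from 1. Thus $\beta^2\cos^2\varphi$ crosses 1 transversally or not at all, and each strip contributes $O(\lambda_z)$.

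The theorem applies for all sufficiently small $\lambda_z$, and Eq. (28) gives Table I. The inner pair of Weyl nodes turns type II at $h_{\rm in}=\Delta_0/(1+P)$, and the outer pair at $h_{\rm in}=\Delta_0/(1-P)$. Although $\lambda_z$ is small, it is nonzero, so these are true Weyl nodes by Sec. II A.

#### 3. Rashba spin-orbit coupling

For $\lambda_x=\lambda_z=\lambda$, the Fermi surface is a union of rings on which $\varphi$ is uniformly distributed and $\beta$ is constant. On each ring, $G_{\mathbf p}$ is a trigonometric polynomial of degree two, with $G_{\mathbf p}\ge4$ at $\varphi=\pi/2$.

Suppose that $|G_{\mathbf p}|\le\tau$ on a set of angular measure $\delta$. Lagrange interpolation at five points of this set, mutually separated by a fixed fraction of $\delta$, gives $4\le C\tau/\delta^4$. Condition (ii) therefore always holds, with a universal constant.

Now let $\lambda^2/h_{\rm out}\to0$ and $\mu/h_{\rm out}\to1^+$, at fixed $h_{\rm in}/\Delta_0\ne1/2$. Both sheets become spheres, with $\mathbf v\simeq2\mathbf k$ and $f\simeq\lambda\sqrt{k_x^2+k_z^2}/h_{\rm out}$. Uniformly, $w/h_{\rm out}\to-1$ on the outer sheet and $+1$ on the inner one. The share of the inner sheet in both $W$ and $N$ is of order $[(\mu-h_{\rm out})/(\mu+h_{\rm out})]^{3/2}$, which tends to zero.

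Brouwer's theorem gives a solution with $\Delta\to\Delta_0$ and $Qh_{\rm out}\to h_{\rm in}$. Hence $\beta\to0$ on the outer sheet and $\beta\to2h_{\rm in}$ on the inner one. Condition (i) holds uniformly, its second part because of the outer sphere. The angular integral of $|1-D^2|^{-3/4}$ stays bounded, so $\epsilon\to0$.

In this regime, the ground state of the Rashba gas is topo-FF₄ for $h_{\rm in}<\Delta_0/2$ and gapless topo-FF₄ for $h_{\rm in}>\Delta_0/2$. The threshold matches Table I at $P=1$.

## IV. CONCLUSIONS

We have proved that, in weak-coupling mean-field theory, a Fulde-Ferrell superfluid with Bogoliubov Fermi surfaces can be the exact zero-temperature ground state. The bound (11) is uniform in the period of the competing state. It excludes stripes, soliton lattices, crystals and vortex lattices of any amplitude, and hence also first-order transitions to them. All four topological phases of Ref. [6] are realized in this sense for strongly anisotropic spin-orbit coupling, and three of them for Rashba coupling.

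Some restriction on the parameters is necessary, since stripes do occur elsewhere [10,12]. We have not evaluated $\epsilon_0$, so the extent of the proven regions is not given numerically. Our argument does not settle the gapless topo-FF₂ phase for isotropic Rashba coupling, or the gapless phase without Weyl nodes. These cases, and the extension to finite coupling and to pair fluctuations, remain open.
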